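\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Om}{\Omega}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\p}{\partial}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\HH}{\widetilde{\mathcal H}}
\newcommand{\MM}{\mathcal M}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fat sets and Hardy inequalities in CC spaces]
{A short proof of the equivalence of fatness, thickness and pointwise
Hardy inequalities in Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Danielli, Garofalo and Phuc proved that, for a bounded domain in a
Carnot-Carath\'eodory space, uniform $p$-fatness of the complement is
equivalent to a pointwise Hardy inequality with an exponent $q<p$, and to
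two lower bounds for Hausdorff contents of codimension $q<p$. The hard part
is the passage from $p$ to $q$. We obtain it from one explicit test function
and the pigeonhole principle, and give a short proof of the whole theorem
that uses only the doubling property and the Poincar\'e inequality. The
Hardy and trace inequalities follow.
\end{abstract}

\maketitle

\section{Introduction}

The Hardy inequality on a bounded domain $\Om\subset\Rn$ reads
\begin{equation}\label{hardy}
\int_\Om\frac{|\varphi|^p}{\delta^p}\,dx\ \le\ C\int_\Om|X\varphi|^p\,dx,
\qquad \varphi\in C_0^\infty(\Om).
\end{equation}
Here $1<p<\infty$, and classically $X$ is the gradient and $\delta$ is the
distance to $\p\Om$. Ancona \cite{An}, Lewis \cite{Le} and Wannebo \cite{W}
proved \eqref{hardy} when $\Rn\setminus\Om$ is uniformly $p$-fat, that is,
when it carries a fixed share of the $p$-capacity of each small ball
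centered on $\p\Om$. Lewis also discovered that such a set is uniformly
$q$-fat for some $q<p$. Haj\l asz \cite{Ha} and Kinnunen and Martio
\cite{KM} deduced from this a pointwise form of \eqref{hardy}, which
Lehrb\"ack \cite{L1} characterized by Hausdorff contents.

Danielli, Garofalo and Phuc \cite{DGP} carried this theory over to systems
$X$ of H\"ormander vector fields. Their central result
\cite[Theorem 3.9]{DGP} is the equivalence of four conditions: uniform
fatness, the pointwise Hardy inequality, and lower bounds for the Hausdorff
contents of $\p\Om$ and of $\Rn\setminus\Om$. The first involves the exponent
$p$, and the other three a strictly smaller one. In this paper we give a new
proof of that result, Theorem \ref{main} below.

The difficulty lies in lowering the exponent. In \cite{DGP} this is done,
after \cite{Mi} and \cite{BMS}, with capacitary potentials, a Wiener type
boundary estimate, two-sided Wolff potential bounds, and an equation with
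measure data. Later proofs in metric spaces avoid potential theory.
Lehrb\"ack, Tuominen and V\"ah\"akangas \cite{LTV} combine Maz'ya's
capacitary Poincar\'e inequality, a local Hardy inequality proved by
Wannebo's method, and a local version of the Koskela--Zhong self-improvement
argument. Eriksson-Bique and V\"ah\"akangas \cite{EV} recast the pointwise
Hardy inequality in terms of curves and iterate over level sets of maximal
functions; the link with fatness is then supplied by \cite{KLT}. Canto and
V\"ah\"akangas \cite{CV} reach a strict bound on the Assouad codimension,
for Haj\l asz capacities, through Keith--Zhong and Koskela--Zhong estimates.
A simple proof was known when $p$ is the dimension of an Ahlfors regular
space \cite{KS}. For a recent approach to \eqref{hardy} by nonlinear
resolvents see \cite{Hara}.

The proof given here needs none of these tools. It has two steps. Give a ball
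$B$ of radius $r$ the weight $r^{-p}|B|$.
\begin{enumerate}
\item Test the capacity with the average of $N$ cut-off functions at
consecutive dyadic scales. Their gradients live on disjoint sets, so a factor
$N^{1-p}$ is gained. Hence a ball centered on a fat set contains, at one of
these scales, disjoint balls centered on the set with four times its weight.
Only $N$ scales are involved, so twice the weight remains when $p$ is
replaced by a nearby $q<p$.
\item On one of the smaller balls the normalized $q$-energy of a given
function is at most half of that on the large ball. Repeating this choice
gives a chain of balls along which the Poincar\'e inequality can be summed.
\end{enumerate}
These are Lemmas \ref{pack} and \ref{chain}. The rest of the proof is routine.

Several ingredients are borrowed. Averaging cut-off functions is the
classical way to show that sets of critical dimension have zero capacity; for
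bounds of capacities by Minkowski contents see \cite{L2}. A gain of the same
form $N^{1-p}$, from averaging over level sets, occurs in \cite{EV}. Packing
estimates are iterated in \cite{L3} to build a Frostman measure, which our
single chain replaces. The role of boundary Poincar\'e inequalities was
brought out in \cite{KLT}. Theorems \ref{T23} and \ref{T34} are shortened
forms of arguments in \cite{L1} and \cite{DGP}. What I have not found
elsewhere is the direct passage from fatness to the packing estimate, and the
resulting proof of self-improvement.

In Section \ref{S:bd} we deduce \eqref{hardy} and the trace theorem
\cite[Theorem 4.3]{DGP}. Section \ref{S:sharp} treats an independent
inequality with sharp constant which is announced in \cite{DGP} without
proof. The arguments of these two sections are standard and are included for
completeness.

\section{Preliminaries}

Let $X=\{X_1,\dots,X_m\}$ be smooth vector fields on $\Rn$ satisfying
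H\"ormander's rank condition. The Carnot-Carath\'eodory distance $d(x,y)$ is
the infimum of the times $T$ for which a sub-unit curve $\gamma:[0,T]\to\Rn$
joins $x$ to $y$. It is finite and induces the Euclidean topology, and its
balls $B=B(x,r)$ are connected. We write $\ol B=\{y:d(x,y)\le r\}$ and
$\lambda B=B(x,\lambda r)$, and $u_B$ is the mean of $u$ over $B$. The word
Lipschitz always refers to $d$.

We use the following basic facts. Every compact $K\subset\Rn$ has \emph{local
parameters} $C_0,Q,R_0$ such that, for $B=B(x,r)$ with $x\in K$ and
$0<t\le r\le R_0$, the set $\ol B$ is compact and
\begin{gather}
|B(x,t)|\ \ge\ C_0\,(t/r)^Q\,|B(x,r)|,\label{doub}\\
\int_B|u-u_B|^s\,dy\ \le\ C(s)\,r^s\int_B|Xu|^s\,dy,\qquad 1\le s<\infty,
\label{poi}
\end{gather}
for Lipschitz $u$; see \cite{NSW}, \cite{J} and \cite{GN}. An $L$-Lipschitz
function satisfies $|Xu|\le CL$ a.e., and $Xu=Xv$ a.e.\ on $\{u=v\}$. Let
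$S^{1,p}$ be the space of $u\in L^p$ with $Xu\in L^p$. The mollifications of
a compactly supported $u\in S^{1,p}$ converge to $u$ in $S^{1,p}$. For these
facts see \cite{GN} and \cite{FSS}. Finally, any family of balls with bounded
radii and centers in $K$ has a countable disjoint subfamily whose fivefold
dilates cover its union. We call this the covering lemma.

Throughout, $1<p<\infty$, $\Om$ is a bounded domain, and
\[
E=\Rn\setminus\Om,\qquad \delta(x)=d(x,\p\Om).
\]
Fix a compact neighborhood $K$ of $\ol\Om$ with its local parameters. Let
$0<r_0\le R_0/100$ be any number such that
$\{d(\cdot,\ol\Om)\le100r_0\}\subset K$. Then \eqref{doub} and \eqref{poi}
apply to all the balls in Section \ref{S:pw}. In that section the positive
constants $c,C$ depend only on these data, on the exponents, and on the
constant in the hypothesis being used.

For a ball $B$ of radius $r$ and $s\ge1$ put
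\[
h_s(B)=\frac{|B|}{r^s},\qquad
e_s(u,B)=\Big(\frac1{h_s(B)}\int_B|Xu|^s\,dy\Big)^{1/s}.
\]
By H\"older's inequality, $e_s(u,B)$ is nondecreasing in $s$. By
\eqref{doub}, two balls that meet and have comparable radii have comparable
measures, and so comparable $h_s$. We use this without further comment. With
\eqref{poi} for $s=1$, it shows that if $B'\subset B$ and the radius of $B'$
lies in $[\theta r,r]$, then
\begin{equation}\label{step}
|u_{B'}-u_B|\ \le\ \frac1{|B'|}\int_B|u-u_B|\,dy\ \le\ C(\theta)\,e_s(u,B).
\end{equation}

For a compact subset $F$ of an open set $D$, the capacity $\cp_s(F,D)$ is the
infimum of $\int|X\varphi|^s\,dy$ over all \emph{competitors}, that is,
Lipschitz functions $\varphi$ with compact support in $D$ and $\varphi\ge1$
on $F$. By mollification, smooth competitors give the same value.

\begin{lemma}\label{fried}
Let $B=B(w,r)$ with $w\in\p\Om$ and $r\le r_0$. If $\varphi$ is Lipschitz and
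supported in $2B$, then
\begin{equation}\label{fr}
|\varphi_B|^s\,h_s(B)\ \le\ C\int_{2B}|X\varphi|^s\,dy .
\end{equation}
Moreover, $c\,h_s(B)\le\cp_s(\ol B,2B)\le C\,h_s(B)$.
\end{lemma}

\begin{proof}
Since $\ol B(w,4r)$ is compact and $\Rn$ is connected and not compact, there
is a point $y$ with $d(y,w)=3r$. The ball $B(y,r)$ lies in $4B\setminus2B$,
so $\varphi_{B(y,r)}=0$. Applying \eqref{step} to $B\subset4B$ and to
$B(y,r)\subset4B$ gives \eqref{fr}, and hence the lower bound for the
capacity. For the upper bound use $(3-2d(\cdot,w)/r)^+$.
\end{proof}

The Hausdorff content $\HH^{-q}_\rho(F)$ is the infimum of $\sum_ih_q(B_i)$
over all countable coverings of $F$ by balls with centers in $F$ and radii at
most $\rho$. If $F$ is covered by balls $B_i$ with arbitrary centers and
radii at most $\rho/2$, then
\begin{equation}\label{recenter}
\HH^{-q}_\rho(F)\ \le\ C\sum_{B_i\cap F\ne\emptyset}h_q(B_i).
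\end{equation}
Indeed, each $B_i$ meeting $F$ lies in a ball of twice its radius centered in
$F$. Lastly, we set
\[
\MM_Rf(x)=\sup_{0<r\le R}\frac1{|B(x,r)|}\int_{B(x,r)}|f|\,dy .
\]

\section{Pointwise Hardy inequalities}\label{S:pw}

The four conditions of \cite[Theorem 3.9]{DGP} are the following.

\begin{enumerate}
\item[(i)] $E$ is \emph{uniformly $(X,p)$-fat}: there is $c_0>0$ such that,
for all $w\in\p\Om$ and $0<r<r_0$,
\[
\cp_p\big(E\cap\ol B(w,r),B(w,2r)\big)\ \ge\ c_0\,h_p(B(w,r)).
\]
\item[(ii)] There are $1<q<p$ and $C>0$ such that, for all $x\in\Om$ with
$\delta(x)<r_0$ and all Lipschitz $u$ with compact support in $\Om$,
\[
|u(x)|\ \le\ C\,\delta(x)\,\big(\MM_{4\delta(x)}(|Xu|^q)(x)\big)^{1/q}.
\]
\item[(iii)] There are $1<q<p$ and $c>0$ such that, for all $x\in\Om$ with
$\delta(x)<r_0$,
\[
\HH^{-q}_{\delta(x)}\big(\p\Om\cap\ol B(x,2\delta(x))\big)\ \ge\
c\,h_q(B(x,\delta(x))).
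\]
\item[(iv)] There are $1<q<p$ and $c>0$ such that, for all $w\in\p\Om$ and
$0<r<r_0$,
\[
\HH^{-q}_r\big(E\cap B(w,r)\big)\ \ge\ c\,h_q(B(w,r)).
\]
\end{enumerate}

By Lemma \ref{fried}, one may equally well write $\cp_p(\ol B(w,r),B(w,2r))$
in place of $h_p(B(w,r))$ in (i). In (ii), $u$ is extended by zero, and is
then Lipschitz on $\Rn$.

We call a ball \emph{admissible} if its center is in $E$, its radius is at
most $r_0$, and it is contained in $\{d(\cdot,\ol\Om)<r_0\}$. In particular,
$B(w,r)$ is admissible when $w\in\p\Om$ and $r\le r_0$. The exponent is
lowered in the next lemma.

\begin{lemma}\label{pack}
Assume {\rm(i)} or {\rm(iv)}. There are $1<q<p$ and $0<\theta<1$ such that
every admissible ball $B=B(x,r)$ contains finitely many disjoint admissible
balls $B_j$, with a common radius in $[\theta r,r/2]$, for which
\begin{equation}\label{gain}
\sum_jh_q(B_j)\ \ge\ 2\,h_q(B).
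\end{equation}
\end{lemma}

\begin{proof}
Let $A=E\cap B(x,r/2)$. For $k\ge1$ let $t_k=2^{-k-3}r$, and let $Z_k$ be a
maximal subset of $A$ whose points are at mutual distance at least $2t_k$.
The balls $B(z,t_k)$, $z\in Z_k$, are disjoint and contained in $B$. Thus
they are admissible and, by \eqref{doub}, finite in number. By maximality,
their doubles cover $A$, and so their triples cover
$A_k=\{d(\cdot,A)<t_k\}$. Therefore
\begin{equation}\label{Sk}
S_k:=\sum_{z\in Z_k}h_p(B(z,t_k))\ \ge\ c\,t_k^{-p}|A_k|.
\end{equation}
We claim that, for some $N$ independent of $B$,
\begin{equation}\label{claim}
\max_{1\le k\le N}S_k\ \ge\ 4\,h_p(B).
\end{equation}
In the estimates that follow, $c$ and $C$ do not depend on $N$.

If $B(x,r/4)\subset E$, then \eqref{Sk} gives $S_N\ge c\,2^{Np}h_p(B)$.
Otherwise the connected set $B(x,r/4)$ contains a point $w\in\p\Om$. Put
$B'=B(w,r/4)$ and $F=E\cap\ol{B'}$, and note that $F\subset A$.

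Suppose that (i) holds. Consider
\[
\varphi=\frac1N\sum_{k=1}^N\varphi_k,\qquad
\varphi_k=\min\Big\{1,\Big(2-\frac{2\,d(\cdot,F)}{t_k}\Big)^+\Big\}.
\]
This is a competitor for $\cp_p(F,2B')$. We have $|X\varphi_k|\le C/t_k$, and
$X\varphi_k=0$ a.e.\ outside the set $\{t_k/2<d(\cdot,F)<t_k\}\subset A_k$.
These sets are pairwise disjoint. Hence, by (i) and \eqref{Sk},
\begin{equation}\label{key}
c\,h_p(B)\ \le\ \int|X\varphi|^p\,dy\ \le\
\frac C{N^p}\sum_{k=1}^N\frac{|A_k|}{t_k^p}\ \le\
\frac C{N^{p-1}}\max_{1\le k\le N}S_k .
\end{equation}

Suppose instead that (iv) holds, with exponent $q_0<p$. The balls
$B(z,2t_N)$, $z\in Z_N$, cover $E\cap B'$ and have radii at most $r/8$. By
\eqref{recenter},
\[
c\,h_{q_0}(B)\ \le\ \HH^{-q_0}_{r/4}(E\cap B')\ \le\ C\,t_N^{p-q_0}S_N ,
\]
so that $S_N\ge c\,2^{N(p-q_0)}h_p(B)$.

In every case \eqref{claim} holds once $N$ is large. Fix such an $N$, and
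define $\theta$ and $q$ by
\[
\theta=2^{-N-3},\qquad p-q=\min\Big\{\frac{p-1}2,\frac1{N+3}\Big\},
\]
so that $\theta^{p-q}\ge1/2$. For an index $k$ attaining the maximum in
\eqref{claim},
\[
\sum_{z\in Z_k}h_q(B(z,t_k))\ =\ t_k^{p-q}S_k\ \ge\
4\,(t_k/r)^{p-q}\,h_q(B)\ \ge\ 2\,h_q(B).\qedhere
\]
\end{proof}

\begin{lemma}\label{chain}
Assume {\rm(i)} or {\rm(iv)}, and let $q$ be as in Lemma \ref{pack}. If $B$
is admissible and $u$ is a Lipschitz function vanishing on $E\cap B$, then
\[
|u_B|\ \le\ C\,e_q(u,B).
\]
\end{lemma}

\begin{proof}
The balls $B_j$ of Lemma \ref{pack} are disjoint, so by \eqref{gain}
\[
\sum_jh_q(B_j)\,e_q(u,B_j)^q\ \le\ \int_B|Xu|^q\,dy\ \le\
\tfrac12\,e_q(u,B)^q\sum_jh_q(B_j).
\]
Thus $e_q(u,B_j)^q\le\frac12e_q(u,B)^q$ for some $j$. Repeating the argument
in $B_j$, and so on, we find admissible balls $B=B^0\supset B^1\supset\cdots$
with
\[
e_q(u,B^k)\ \le\ 2^{-k/q}\,e_q(u,B),
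\]
and with ratios of consecutive radii in $[\theta,1/2]$. Since $u$ is
Lipschitz and vanishes at their centers, $u_{B^k}\to0$. By \eqref{step},
\[
|u_B|\ \le\ \sum_{k\ge0}|u_{B^{k+1}}-u_{B^k}|\ \le\
C\sum_{k\ge0}2^{-k/q}\,e_q(u,B).\qedhere
\]
\end{proof}

Both the self-improvement of fatness and the pointwise Hardy inequality can
now be read off.

\begin{theorem}\label{T12}
Assume {\rm(i)} or {\rm(iv)}, and let $q$ be as in Lemma \ref{pack}. Then $E$
is uniformly $(X,s)$-fat for every $s\ge q$, and {\rm(ii)} holds with the
exponent $q$.
\end{theorem}

\begin{proof}
Let $B=B(w,r)$ with $w\in\p\Om$ and $r\le r_0$, and let $\varphi$ be a
competitor for $\cp_s(E\cap\ol B,2B)$. By truncation we may assume
$\varphi\le1$, so that $1-\varphi=0$ on $E\cap B$. Lemma \ref{chain}, the
inequality $e_q\le e_s$, and \eqref{fr} give
\[
1\ =\ (1-\varphi)_B+\varphi_B\ \le\
C\Big(\frac1{h_s(B)}\int_{2B}|X\varphi|^s\,dy\Big)^{1/s}.
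\]
This is the first assertion.

Next let $u$ and $x$ be as in (ii). Write $\delta=\delta(x)$ and
$M=(\MM_{4\delta}(|Xu|^q)(x))^{1/q}$. Choose $w\in\p\Om$ with
$d(x,w)=\delta$, and put $B=B(w,\delta)$ and $D_k=B(x,2^{1-k}\delta)$. Then
$B\subset D_0$, $e_q(u,B)\le C\delta M$ and $e_q(u,D_k)\le2^{1-k}\delta M$.
By \eqref{step} and Lemma \ref{chain},
\[
|u(x)|\ \le\ \sum_{k\ge0}|u_{D_{k+1}}-u_{D_k}|+|u_{D_0}-u_B|+|u_B|
\ \le\ C\delta M.\qedhere
\]
\end{proof}

\begin{theorem}\label{T23}
Condition {\rm(ii)} implies {\rm(iii)}, with the same $q$.
\end{theorem}

\begin{proof}
Let $\delta=\delta(x)<r_0$. Cover the compact set
$F=\p\Om\cap\ol B(x,2\delta)$ by balls $B_i=B(z_i,r_i)$ with $z_i\in F$ and
$r_i\le\delta$. We must show that $\sum_ih_q(B_i)\ge c\,h_q(B(x,\delta))$.
We may assume that the covering is finite. With $\rho=\delta/5$, we may also
assume that every $r_i<\rho/4$, since a larger ball gives the bound by itself.

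Join $x$ to $\p\Om$ by a sub-unit curve of length less than $\delta+\rho$,
and let $x'$ be its first point with $\delta(x')=\rho$. Then $x'\in\Om$ and
$d(x,x')<\delta$. Define
\[
v=\min\Big\{1,\ \Big(5-\frac{d(\cdot,x')}\rho\Big)^+,\
\min_i\Big(\frac{d(\cdot,z_i)}{r_i}-1\Big)^+\Big\}.
\]
This function is supported in $\ol B(x',5\rho)\subset\ol B(x,2\delta)$ and
vanishes on the neighborhood $\bigcup_iB_i$ of $F$. So its support misses
$\p\Om$, and $u=v\chi_\Om$ is Lipschitz with compact support in $\Om$.

Since $d(x',z_i)\ge\rho>4r_i$, we have $u=1$ on $B(x',\rho/2)$. On
$B(x',4\rho)$ the second entry of the minimum exceeds $1$, so there
$|Xu|^q\le C\sum_ir_i^{-q}\chi_{2B_i}$ a.e. Condition (ii) at $x'$ now yields
\[
1\ \le\ C\rho^q\,\MM_{4\rho}(|Xu|^q)(x')\ \le\
\frac{C\rho^q}{|B(x',\rho/2)|}\sum_ih_q(B_i)\ \le\
\frac{C}{h_q(B(x,\delta))}\sum_ih_q(B_i).\qedhere
\]
\end{proof}

\begin{theorem}\label{T34}
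Condition {\rm(iii)} implies {\rm(iv)}, with the same $q$.
\end{theorem}

\begin{proof}
Let $w\in\p\Om$ and $r<r_0$. Cover $E\cap B(w,r)$ by balls $B_i=B(z_i,r_i)$
with centers in that set and $r_i\le r$. Let $\nu$ be the measure that places
the mass $h_q(B_i)$ at $z_i$, for each $i$. We claim that every
$y\in B(w,r/3)$ is the center of a ball $D_y$ of radius at most $5r$ with
\begin{equation}\label{Dy}
\nu(D_y)\ \ge\ c\,r^{-q}|D_y|.
\end{equation}

If $y\in5B_i$ for some $i$, take $D_y=B(y,5r_i)$, which contains $z_i$.
Otherwise $y\in\Om$ and $\delta=\delta(y)<r/3$. The set
$F=\p\Om\cap\ol B(y,2\delta)$ lies in $E\cap B(w,r)$, so it is covered by the
$B_i$. If $B_i$ meets $F$, then $5r_i\le d(y,z_i)<2\delta+r_i$, whence
$r_i<\delta/2$ and $z_i\in B(y,3\delta)$. By (iii) and \eqref{recenter},
\[
c\,h_q(B(y,\delta))\ \le\ \HH^{-q}_\delta(F)\ \le\ C\,\nu(B(y,3\delta)),
\]
and \eqref{Dy} holds for $D_y=B(y,3\delta)$.

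By the covering lemma there are disjoint balls $D_{y_k}$ whose fivefold
dilates cover $B(w,r/3)$. Hence
\[
h_q(B(w,r))\ \le\ C\,r^{-q}\sum_k|D_{y_k}|\ \le\ C\,\nu(\Rn)\ =\
C\sum_ih_q(B_i).\qedhere
\]
\end{proof}

Collecting these results, we arrive at the theorem of Danielli, Garofalo and
Phuc.

\begin{theorem}\label{main}
Let $\Om\subset\Rn$ be a bounded domain and let $1<p<\infty$. For every
sufficiently small $r_0\in(0,R_0/100]$, conditions {\rm(i)}, {\rm(ii)},
{\rm(iii)} and {\rm(iv)} are equivalent.
\end{theorem}

\begin{proof}
Theorem \ref{T12} gives (i)$\Rightarrow$(ii) and, with $s=p$,
(iv)$\Rightarrow$(i). Theorems \ref{T23} and \ref{T34} give
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv).
\end{proof}

\begin{remark}
The gain in the exponent is explicit. If {\rm(i)} holds with $c_0\le1$, then
\eqref{key} allows $N\le C\,c_0^{-1/(p-1)}$. Therefore
$p-q\ge c\,c_0^{1/(p-1)}$, where $c$ does not depend on $c_0$.
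\end{remark}

\section{Hardy inequalities on bounded domains}\label{S:bd}

We now recover \cite[Theorems 4.1 and 4.3]{DGP}. Constants may depend on
$\Om$ in this section. Fatness is preserved when $r_0$ is decreased, so it
may be assumed for any positive $r_0$.

\begin{theorem}\label{HI}
If $E$ is uniformly $(X,p)$-fat, then \eqref{hardy} holds.
\end{theorem}

\begin{proof}
By \eqref{doub} and the covering lemma, $\MM_{4r_0}$ is bounded on
$L^{p/q}(\Om)$ for $q<p$; see \cite[Chapter I]{St}. Hence (ii) bounds the part
of the integral where $\delta<r_0$.

For the remaining part it suffices to show that
$\|\varphi\|_p\le C\|X\varphi\|_p$. Take a closed Euclidean ball with
$\ol\Om$ in its interior. Cover it by finitely many metric balls centered in
it on which \eqref{poi} holds, one of them disjoint from $\Om$. If two of
these balls meet, then \eqref{poi} shows that the means of $\varphi$ over
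them differ by at most $C\|X\varphi\|_p$. One mean is zero, so by
connectedness all are bounded by $C\|X\varphi\|_p$. Another application of
\eqref{poi} finishes the proof.
\end{proof}

Let $\mathcal W$ be a countable family of balls $B=B(x_B,r_B)$ which covers
$\Om$ and satisfies, for some constant $L$,
\begin{equation}\label{whit}
\sum_{B\in\mathcal W}\chi_{2B}\le L\chi_\Om,\qquad
\delta\le L\,r_B\ \text{ on }2B\quad(B\in\mathcal W).
\end{equation}
The Whitney decompositions used in \cite{DGP} have these properties. The
localization in the next theorem goes back to \cite{HMV}, and the truncation
in its proof to Maz'ya \cite{Ma}.

\begin{theorem}\label{GP}
Let $E$ be uniformly $(X,p)$-fat, and let $0\le V\in L^1_{\rm loc}(\Om)$. The
inequality
\begin{equation}\label{trace}
\int_\Om|\varphi|^pV\,dx\ \le\ C\int_\Om|X\varphi|^p\,dx,\qquad
\varphi\in C_0^\infty(\Om),
\end{equation}
holds if and only if there is a constant $A$ such that
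$\int_FV\,dx\le A\cp_p(F,\Om)$ for all $B\in\mathcal W$ and all compact
$F\subset2B$.
\end{theorem}

\begin{proof}
Necessity follows by applying \eqref{trace} to smooth competitors.
Conversely, let $v$ be Lipschitz with compact support in $2B$, where
$B\in\mathcal W$. For $k\in\mathbb Z$, the function
$\min\{1,(2^{1-k}|v|-1)^+\}$ is a competitor for
$\cp_p(\{|v|\ge2^k\},\Om)$. Therefore
\begin{align*}
\int|v|^pV\,dx\ &\le\ \sum_k2^{(k+1)p}\int_{\{|v|\ge2^k\}}V\,dx\\
&\le\ 4^pA\sum_k\int_{\{2^{k-1}<|v|<2^k\}}|Xv|^p\,dx\ \le\
4^pA\int|Xv|^p\,dx .
\end{align*}
Apply this to $v=\eta_B\varphi$, where
$\eta_B=\min\{1,(3-2d(\cdot,x_B)/r_B)^+\}$ equals $1$ on $B$. Summing over
$\mathcal W$ and using \eqref{whit}, we get
\begin{align*}
\int_\Om|\varphi|^pV\,dx\ &\le\ CA\sum_{B\in\mathcal W}\int_{2B}
\big(|X\varphi|^p+r_B^{-p}|\varphi|^p\big)\,dx\\
&\le\ CA\int_\Om\big(|X\varphi|^p+\delta^{-p}|\varphi|^p\big)\,dx .
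\end{align*}
Theorem \ref{HI} now gives \eqref{trace}.
\end{proof}

\section{A Hardy inequality with sharp constant}\label{S:sharp}

No fatness is assumed in this section. Fix $x\in\Om$ and let $\Gamma$ be a
fundamental solution of the subelliptic $p$-Laplacian with pole at $x$, as in
\cite[Section 5]{DGP}, where $p$ is smaller than the homogeneous dimension at
$x$. On $\Om\setminus\{x\}$ it is positive, continuous and locally in
$S^{1,p}$. It tends to $\infty$ at $x$ (see \cite{CDG}), and
\begin{equation}\label{fund}
\int_\Om|X\Gamma|^{p-2}X\Gamma\cdot X\psi\,dy=\psi(x),\qquad
\psi\in C_0^\infty(\Om).
\end{equation}
The pseudo-distance $\rho$ of \cite{DGP} is defined by $\Phi(\rho)=1/\Gamma$,
where $\Phi(r)=(\Lambda(x,r)/r^p)^{1/(p-1)}$ and $\Lambda$ is the
Nagel-Stein-Wainger polynomial. Thus
$|X\rho|\,\Phi'(\rho)/\Phi(\rho)=|X\Gamma|/\Gamma$, and
\cite[Theorem 5.1]{DGP} is the case $D=\{\rho<R\}$ of the next statement. The
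argument is well known; compare \cite{DD} and \cite{DP}.

\begin{theorem}
Let $D\subset\Om$ be an open set containing $x$. For every $\varphi$ in the
closure of $C_0^\infty(D)$ in $S^{1,p}$,
\[
\int_D|\varphi|^p\,\frac{|X\Gamma|^p}{\Gamma^p}\,dy\ \le\
\Big(\frac p{p-1}\Big)^p\int_D|X\varphi|^p\,dy ,
\]
and the constant cannot be lowered.
\end{theorem}

\begin{proof}
By mollification, \eqref{fund} extends to functions $\psi\in S^{1,p}$ that
have compact support in $\Om$ and are constant near $x$. Let
$\varphi\in C_0^\infty(D)$ and take
$\psi=|\varphi|^p(\Gamma^{1-p}-k^{1-p})^+$. The integral
$I_k=\int_{\{\Gamma<k\}}|\varphi|^p|X\Gamma|^p\Gamma^{-p}\,dy$ is finite, and
H\"older's inequality gives
\[
(p-1)I_k\ \le\ p\,I_k^{(p-1)/p}\,\|X\varphi\|_p .
\]
Let $k\to\infty$, and pass to general $\varphi$ by Fatou's lemma.

For sharpness, take a Euclidean ball $G$ about $x$ with $\ol G\subset D$, and
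let $a>\max_{\p G}\Gamma$. If $f$ is continuous with compact support in
$(a,\infty)$, the choice $\psi=\chi_G\int_a^\Gamma f\,dt$ shows that
$\int_Gf(\Gamma)|X\Gamma|^p\,dy=\int f\,dt$. So for
$\varphi=\chi_G\,g(\Gamma)$ with $g\in C_0^\infty(a,\infty)$, the two
integrals in the theorem equal $\int|g|^pt^{-p}\,dt$ and $\int|g'|^p\,dt$.
The best constant in Hardy's inequality on $C_0^\infty(0,\infty)$ is
$(p/(p-1))^p$, and by dilation it is the same on $C_0^\infty(a,\infty)$.
\end{proof}

\end{document}
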